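\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mmse}{\mathrm{mmse}}

\title{Concavity of entropy power for non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa's theorem says that the entropy power of $tY+Z$ is concave in $t^2$ when the noise $Z$ is Gaussian, whatever the input $Y$. We determine what remains of it for other noise distributions. The original statement turns out to characterise the Gaussian among noises with an exponential moment. However, if the noise has a log-concave density with condition number $\kappa$, then the entropy power is concave in $t^{1+\kappa}$, for every input and in every dimension. The exponent $1+\kappa$ is optimal for each $\kappa$. We extend the inequality to all R\'enyi orders $p>1$, and show that no dimension-free version exists for $p<1$. For smooth noise that need not be log-concave, we prove that the output entropy is semiconcave along arbitrary couplings of the inputs. As applications, we compare estimation errors at different signal strengths and obtain dimension-free stability for a deterministic particle method for the heat equation.
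\end{abstract}

\noindent\textbf{Keywords:} Costa's inequality, entropy power, log-concave noise, mutual information, R\'enyi entropy, semiconcavity.

\section{Introduction}

\subsection{Background}

The entropy power of a random vector $X$ in $\R^n$ with differential entropy $h(X)$ is $N(X)=e^{2h(X)/n}$. If $Z$ is Gaussian and independent of $Y$, then $N(Y+\sqrt s\,Z)$ is concave in $s$ \citep{costa}. By homogeneity, this is the same as saying that
\begin{equation}\label{eq:costa}
s\longmapsto N(\sqrt s\,Y+Z)\quad\text{is concave on }[0,\infty).
\end{equation}
Costa's theorem sharpens the entropy power inequality when one summand is Gaussian. It also implies that the mutual information of the Gaussian channel is concave in the signal-to-noise ratio. These facts are useful in network information theory and in high-dimensional inference because they put no restriction on the dependence among the coordinates of $Y$.

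\subsection{Aim and contributions}

The usual proofs of \eqref{eq:costa} rely on the heat equation or on Gaussian integration by parts. For other channels, the first derivative of the mutual information is known \citep{gsvb}, but a related concavity property of Gaussian channels is known to fail \citep{km}. This paper answers the following question: is there a form of \eqref{eq:costa} for non-Gaussian noise that holds for every input, with no loss in the dimension?

We say that a function $F$ on $[0,\infty)$ is \emph{concave in $t^\gamma$} if $s\mapsto F(s^{1/\gamma})$ is concave. For a nondecreasing $F$, this property becomes weaker as $\gamma$ grows. We obtain the following results.
\begin{enumerate}
\item Property \eqref{eq:costa} holds for all inputs only if the noise is Gaussian (Theorem~\ref{thm:rigid}). The exponent $2$ must therefore change.
\item If the noise has density $e^{-V}$ with $Q\preceq\nabla^2V\preceq\kappa Q$ for some positive definite $Q$, then $N(tY+Z)$ is concave in $t^{1+\kappa}$ (Theorem~\ref{thm:main}). Costa's theorem is the case $\kappa=1$.
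\item The exponent $1+\kappa$ cannot be lowered, for any $\kappa$ and in any dimension, even for the weaker statement about mutual information (Theorem~\ref{thm:sharp}).
\item Without log-concavity, the bound $\nabla^2V\preceq\beta I$ makes $Y\mapsto h(Y+Z)-\frac\beta2\E|Y|^2$ a concave function of the random variable $Y$ (Theorem~\ref{thm:semi}).
\item The estimation error cannot increase abruptly with the signal strength (Corollary~\ref{cor:mmse}). The particle gradient flow of the smoothed entropy is stable in Wasserstein distance, uniformly in the dimension and in the number of particles (Corollary~\ref{cor:blob}).
\item For the R\'enyi entropy power $N_p$ of order $p>1$, the function $N_p(tY+Z)^{(1+p)/2}$ is concave in $t^{1+p\kappa}$ (Theorem~\ref{thm:renyi}). For $p<1$, no exponent works in all dimensions, even for Gaussian noise (Theorem~\ref{thm:below}).
\end{enumerate}
All the positive results come from one decomposition of the second derivative of the entropy, stated in Section~\ref{sec:decomp}. Its verification and three lemmas are in the appendices.

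\subsection{Relation to previous work}

Short proofs of Costa's theorem were given by \citet{dembo} and \citet{villani}, and \citet{courtade} proved a stronger inequality. Its interpretation through estimation errors rests on the I-MMSE formula of \citet{gsva}. Matrix versions of the concavity of mutual information are due to \citet{pp} and \citet{rpd}. In all these works the noise is Gaussian. The Gaussian case of Theorem~\ref{thm:semi} can be deduced from the matrix versions.

For non-Gaussian noise, \citet{gsvb} express the first derivative of the mutual information through conditional means. First-order comparisons of R\'enyi entropies under contraction of the input appear in \citet{aalmz} and \citet{al}. The latter paper uses, as we do, a continuity equation whose velocity field is a posterior mean. We claim no novelty for our first-derivative formula or for the monotonicity that it gives. At second order, the closest work is that of \citet{km}. They show that the joint concavity of the mutual information in the rates at which two channels are used can fail for non-Gaussian channels. We vary the amplitude of the signal instead. To our knowledge, no Costa-type inequality valid for all inputs was previously available for non-Gaussian noise.

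For R\'enyi entropies, \citet{st} prove concavity along a nonlinear diffusion, which is not given by the addition of noise, and \citet{wyg} study derivatives along the heat flow for certain ranges of the order. The power $(1+p)/2$ in our result is the one in the R\'enyi entropy power inequality of \citet{bm}. At order zero, the analogue of Costa's theorem concerns parallel volumes, and it is false in general \citep{fm}.

Our computation adapts the one behind the displacement convexity of entropy \citep{mccann}. There, mass located at a given point has a single velocity. Here the velocity is random given the position, which creates a covariance term, like the pressure tensor of kinetic theory. Also, the mean velocity is not a gradient, so the usual term $\tr(D^2)$, where $D$ is its Jacobian matrix, has no sign. The main observation of this paper is that the covariance term compensates for this lack of sign.

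\section{Preliminaries}

\subsection{Additive noise setting}

The noise $Z$ has a density $k=e^{-V}$ on $\R^n$. Inputs are random vectors in $\R^n$ that are jointly independent of $Z$. They need not have densities. Whenever Shannon entropy is involved, inputs are square integrable. The output entropy is then finite and
\[
h(Y+Z)=h(Z)+I(Y;Y+Z),
\]
where $I(\cdot\,;\cdot)$ is the mutual information. We write $\KL$ for the relative entropy, $\preceq$ for the order on symmetric matrices, and $\Var(Y)=\E|Y-\E Y|^2$. We use two assumptions on the noise.

\begin{assumption}\label{as:smooth}
The function $V$ is $C^2$ with bounded Hessian, and $V(z)\ge c_0|z|-c_1$ for some constants $c_0>0$ and $c_1$.
\end{assumption}

\begin{assumption}\label{as:kappa}
The function $V$ is $C^2$, and there are $\kappa\ge1$ and a positive definite matrix $Q$ such that $Q\preceq\nabla^2V(z)\preceq\kappa Q$ for all $z\in\R^n$.
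\end{assumption}

Assumption~\ref{as:smooth} covers logistic noise and the convolution of a Gaussian with any compactly supported law. Assumption~\ref{as:kappa} is stronger. It is preserved, with the same $\kappa$, by invertible affine maps and by products, and $\kappa=1$ means that $Z$ is Gaussian. For example, $V(z)=\sum_i(z_i^2/2+\log\cosh z_i)+\mathrm{const}$ satisfies it with $\kappa=2$ in every dimension.

\begin{remark}\label{rem:nosemigroup}
Under Assumption~\ref{as:kappa} the noise has sub-Gaussian tails. Unless it is Gaussian, it is therefore not infinitely divisible \citep[Section~26]{sato}, and so not self-decomposable. Thus one cannot, in general, produce the observation at a weaker signal strength by rescaling a stronger observation and adding independent noise.
\end{remark}

\subsection{Posterior quantities}\label{sec:posterior}

Let $(Y_0,W)$ be a bounded pair of inputs with an arbitrary joint law. For $t\in\R$, put $X_t=Y_0+tW+Z$. Its density and log-density are
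\[
u(x)=\E\,k(x-Y_0-tW),\qquad \ell=\log u,
\]
where the dependence on $t$ is left implicit. We write $\langle\cdot\rangle$ for the expectation given $X_t=x$, that is,
\[
\langle F\rangle=\frac{\E[F\,k(x-Y_0-tW)]}{u(x)},
\]
and $\Cov_x$ for the corresponding covariance. With $S=\nabla V(x-Y_0-tW)$, define the following functions of $(x,t)$:
\begin{equation}\label{eq:posterior}
\begin{gathered}
v=\langle W\rangle,\qquad H=\langle\nabla^2V(x-Y_0-tW)\rangle,\\
C_{ij}=\Cov_x(W_i,W_j),\qquad \Gamma_{ij}=\Cov_x(S_i,S_j),\qquad D_{ij}=-\Cov_x(W_i,S_j).
\end{gathered}
\end{equation}
The matrix $D$ need not be symmetric.

\section{Concavity for Shannon entropy}\label{sec:shannon}

\subsection{Main results}

We begin with the obstruction.

\begin{theorem}\label{thm:rigid}
Under Assumption~\ref{as:smooth}, property \eqref{eq:costa} holds for every input $Y$ if and only if $Z$ is Gaussian.
\end{theorem}

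The proof, in Section~\ref{pf:rigid}, only uses that $\E e^{c|Z|}<\infty$ for some $c>0$. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:kappa}, for every input $Y$, the function $t\mapsto N(tY+Z)$ is nondecreasing on $[0,\infty)$ and concave in $t^{1+\kappa}$. In particular,
\begin{equation}\label{eq:epi}
N(tY+Z)\ \ge\ (1-t^{1+\kappa})\,N(Z)+t^{1+\kappa}\,N(Y+Z),\qquad 0\le t\le1.
\end{equation}
\end{theorem}

See Section~\ref{pf:main} for the proof. Taking logarithms shows that $I(Y;tY+Z)$ is also concave in $t^{1+\kappa}$. The exponent is already optimal for this consequence, as we show in Section~\ref{pf:sharp}.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $\kappa\ge1$ and $0<\gamma<1+\kappa$. There are a noise on $\R^n$ satisfying Assumption~\ref{as:kappa} and an input $Y$ taking two values such that neither $I(Y;tY+Z)$ nor $N(tY+Z)$ is concave in $t^\gamma$.
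\end{theorem}

Thus $1+\kappa$ is exactly the smallest exponent that works over the class defined by Assumption~\ref{as:kappa}.

\subsection{Noise without log-concavity}

If the lower bound on $\nabla^2V$ is not positive, concavity survives up to a quadratic term. Moreover, the input may then move in any direction.

\begin{theorem}\label{thm:semi}
Suppose that Assumption~\ref{as:smooth} holds and that $\nabla^2V\preceq\beta I$. For every pair of inputs $(Y_0,Y_1)$, with any joint law, and every $t\in[0,1]$,
\[
h\big((1-t)Y_0+tY_1+Z\big)\ \ge\ (1-t)\,h(Y_0+Z)+t\,h(Y_1+Z)-\frac\beta2\,t(1-t)\Var(Y_1-Y_0).
\]
\end{theorem}

The proof is in Section~\ref{pf:semi}. As a special case, $A\mapsto I(Y;AY+Z)-\frac\beta2\Var(AY)$ is a concave function of the matrix $A$. The constant is optimal for standard Gaussian noise, where $\beta=1$. To see this, take $Y_0=0$ and $Y_1\sim\mathcal N(0,\delta^2I)$, and let $\delta\to0$.

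\subsection{Applications}

Our first application concerns the estimation error
\[
\mmse_Q(t)=\E\,\big|Q^{1/2}\big(Y-\E[Y\mid tY+Z]\big)\big|^2.
\]
For Gaussian noise it is nonincreasing in $t$, by data processing. By Remark~\ref{rem:nosemigroup}, that argument is not available for the other noises of Assumption~\ref{as:kappa}.

\begin{corollary}\label{cor:mmse}
Under Assumption~\ref{as:kappa}, for every bounded input and all $0<t_1\le t_2$,
\[
\mmse_Q(t_2)\ \le\ \kappa\,(t_2/t_1)^{\kappa-1}\,\mmse_Q(t_1).
\]
\end{corollary}

Consider a sequence of problems with $n\to\infty$ and $\kappa$ fixed. If the error is $o(n)$ at one signal strength, then it is $o(n)$ at every larger one, whatever the priors are.

The second application concerns deterministic particle approximations of diffusion, known as blob methods \citep{ccp}. For $y=(y_1,\dots,y_m)\in(\R^n)^m$, let $u_y=m^{-1}\sum_i k(\cdot-y_i)$. The gradient flow of $\mathcal E(y)=m\int u_y\log u_y$ is
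\begin{equation}\label{eq:blob}
\dot y_i=-\int k(x-y_i)\,\nabla\log u_y(x)\,dx,\qquad i=1,\dots,m.
\end{equation}
For a concentrated kernel $k$, this is a discretisation of the heat equation. Stability estimates for power-type energies, with constants that depend on the dimension, are given by \citet{ccp} and \citet{cew}; see \citet{cesw} for linear diffusion. Write $W_2$ for the quadratic Wasserstein distance.

\begin{corollary}\label{cor:blob}
Under the assumptions of Theorem~\ref{thm:semi}, system \eqref{eq:blob} has a unique solution for all $t\ge0$. If $\mu_t$ and $\nu_t$ are the empirical measures of two solutions, possibly with different numbers of particles, then
\[
W_2(\mu_t,\nu_t)\le e^{\beta t}\,W_2(\mu_0,\nu_0).
\]
\end{corollary}

By density, the flow extends uniquely and continuously to all initial laws with a finite second moment. For the rescaled kernel $\varepsilon^{-n}k(\cdot/\varepsilon)$ the rate is $\beta/\varepsilon^2$ in every dimension. Both corollaries are proved in Section~\ref{pf:appl}.

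\section{Concavity for R\'enyi entropy}\label{sec:renyi}

\subsection{Additional notation}

For $p>0$, $p\ne1$, and a random vector $X$ with density $u$, let
\[
h_p(X)=\frac1{1-p}\log\int u^p,\qquad N_p(X)=e^{2h_p(X)/n}.
\]
We also set $h_1=h$ and $N_1=N$. Under Assumption~\ref{as:smooth} and for $p>1$, the entropy $h_p(Y+Z)$ is finite without any moment condition on $Y$, because $k$ is bounded.

\subsection{Main results}

\begin{theorem}\label{thm:renyi}
Let $p>1$. Under Assumption~\ref{as:kappa}, for every input $Y$, the function $t\mapsto N_p(tY+Z)^{(1+p)/2}$ is nondecreasing on $[0,\infty)$ and concave in $t^{1+p\kappa}$.
\end{theorem}

For Gaussian noise, the exponent $1+p$ equals the degree of homogeneity of $N_p^{(1+p)/2}$. The parameter can then be moved onto the noise, which gives a R\'enyi version of Costa's inequality in its original form.

\begin{corollary}\label{cor:renyi}
Let $p>1$ and $\alpha=(1+p)/2$. If $Z$ is Gaussian and $Y$ has a density in $L^p$, then $N_p(Y+\sqrt s\,Z)^\alpha$ is concave in $s^\alpha$. In particular,
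\[
N_p(Y+\sqrt s\,Z)^\alpha\ \ge\ (1-s^\alpha)\,N_p(Y)^\alpha+s^\alpha N_p(Y+Z)^\alpha,\qquad0\le s\le1.
\]
\end{corollary}

The slope at infinity of this concave function is $N_p(Z)^\alpha$. Hence $N_p(Y+Z)^\alpha\ge N_p(Y)^\alpha+N_p(Z)^\alpha$, which is the inequality of \citet{bm} with one Gaussian summand. Corollary~\ref{cor:renyi} refines it in the same way as Costa's theorem refines the entropy power inequality.

The restriction on the order is necessary.

\begin{theorem}\label{thm:below}
Let $0<p<1$ and $\gamma>0$, and let $Z$ be standard Gaussian. For every large enough $n$, there is an input $Y$ such that $h_p(tY+Z)$ is not concave in $t^\gamma$. The same then holds for every positive power of $N_p(tY+Z)$.
\end{theorem}

These three statements are proved in Section~\ref{pf:renyi}. Table~\ref{tab} collects the exponents.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
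\begin{tabular}{|c|c|c|c|}
\hline
Order & Quantity & Concave in & Optimality of the exponent\\
\hline
$p=1$ & $N(tY+Z)$ & $t^{1+\kappa}$ & optimal for every $\kappa$ and $n$\\
$p>1$ & $N_p(tY+Z)^{(1+p)/2}$ & $t^{1+p\kappa}$ & not claimed\\
$p<1$ & any power of $N_p(tY+Z)$ & no dimension-free power of $t$ & ---\\
\hline
\end{tabular}
\caption{Concavity for all inputs under Assumption~\ref{as:kappa}.}\label{tab}
\end{table}

\section{Proofs}

\subsection{Decomposition of the second derivative}\label{sec:decomp}

We use the notation of Section~\ref{sec:posterior}. Let $\E_p$ and $\Var_p$ denote the mean and the variance of a function of $x$ under the probability density $u^p/\int u^p$.

\begin{proposition}\label{prop:decomp}
Suppose that Assumption~\ref{as:smooth} holds, that $(Y_0,W)$ is bounded and that $p\ge1$. Then $g(t)=h_p(X_t)$ is $C^2$ on $\R$, and
\begin{align}
g'&=\E_p[\tr D],\label{eq:first}\\
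g''&=p\,\E_p[\tr(CH)]-\E_p\big[\tr(D^2)+p\tr(C\Gamma)\big]\nonumber\\
&\qquad-(p-1)\Big(\Var_p(\tr D)+p\,\E_p[\nabla\ell\cdot C\nabla\ell]\Big).\label{eq:second}
\end{align}
\end{proposition}

The proof is in Appendix~\ref{app:decomp}. The second line of \eqref{eq:second} is nonpositive. For the middle term, observe that $\left(\begin{smallmatrix}C&D\\ D^\top&\Gamma\end{smallmatrix}\right)$ is the posterior covariance matrix of $(W,-S)$, so it is positive semidefinite. Lemma~\ref{lem:matrix} then gives
\[
\tr(D^2)+p\tr(C\Gamma)\ \ge\ \frac{1+p}{n}(\tr D)^2.
\]
By Jensen's inequality and \eqref{eq:first}, we conclude that
\begin{equation}\label{eq:master}
g''+\frac{1+p}{n}(g')^2\ \le\ p\,\E_p[\tr(CH)].
\end{equation}

\begin{remark}
For $p=1$ the middle term is a mean square. Let $(w_1,s_1)$ and $(w_2,s_2)$ be independent posterior samples of $(W-\langle W\rangle,S-\langle S\rangle)$. Then
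$\tr(D^2)+\tr(C\Gamma)=\frac12\big\langle(w_1\cdot s_2+w_2\cdot s_1)^2\big\rangle$.
\end{remark}

\subsection{Proofs for Section~\ref{sec:shannon}}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

We treat all orders $p\ge1$ at once. Monotonicity and concavity pass to pointwise limits, so by Lemma~\ref{lem:trunc} we may assume that $Y$ is bounded. Take $Y_0=0$, $W=Y$ and $t>0$.

Let $(Y,S)$ and $(Y',S')$ be two independent posterior samples. Then
\[
S-S'=\nabla V(x-tY)-\nabla V(x-tY')=-t\,\bar H\,(Y-Y'),
\]
where $\bar H$ is the average of $\nabla^2V$ over a segment, so that $Q\preceq\bar H\preceq\kappa Q$. It follows that
\[
\tr D=-\tfrac12\big\langle(Y-Y')\cdot(S-S')\big\rangle=\tfrac t2\big\langle(Y-Y')\cdot\bar H(Y-Y')\big\rangle.
\]
Since $\frac12\langle(Y-Y')\cdot Q(Y-Y')\rangle=\tr(CQ)$, we get
\begin{equation}\label{eq:sandwich}
t\tr(CQ)\ \le\ \tr D\ \le\ \kappa t\tr(CQ).
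\end{equation}
In particular $g'\ge0$. Also $\tr(CH)\le\kappa\tr(CQ)\le(\kappa/t)\tr D$, so \eqref{eq:master} becomes
\begin{equation}\label{eq:ode}
g''+\frac{1+p}{n}(g')^2\ \le\ \frac{p\kappa}{t}\,g'.
\end{equation}

Let $\psi=e^{(1+p)g/n}=N_p(tY+Z)^{(1+p)/2}$. Inequality \eqref{eq:ode} reads $\psi''\le(p\kappa/t)\psi'$, which means that $t^{-p\kappa}\psi'(t)$ is nonincreasing on $(0,\infty)$. Up to a positive constant, this is the derivative of $\psi$ with respect to $t^{1+p\kappa}$. As $\psi$ is continuous at $0$, it is concave in $t^{1+p\kappa}$ on $[0,\infty)$. The choice $p=1$ proves the theorem. \qed

\subsubsection{Proof of Theorem~\ref{thm:rigid}}\label{pf:rigid}

Sufficiency is Costa's theorem, or Theorem~\ref{thm:main} with $\kappa=1$. For necessity, suppose that $Z$ is not Gaussian and that \eqref{eq:costa} holds for all inputs. We build a nearly Gaussian input whose departure from normality is partly cancelled by the noise.

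Invertible affine maps multiply $N$ by a constant, so we may assume that $Z$ is centred with identity covariance. Let $G$ be standard Gaussian, with density $\varphi$. For a multi-index $a$, put $\Delta_a=\E Z^a-\E G^a$. The Gaussian is determined by its moments, so there is a smallest $m\ge3$ such that $\Delta_a\ne0$ for some $|a|=m$. Let $b=\sum_{|a|=m}\Delta_a^2/a!>0$.

The Gram matrix of the monomials of degree at most $m$ under the weight $\varphi\mathbf 1_{\{|x|\le1\}}$ is invertible. Hence there is a polynomial $\pi$ with
\[
\int_{|x|\le1}x^a\pi(x)\varphi(x)\,dx=\begin{cases}0,&|a|<m,\\-\Delta_a,&|a|=m.\end{cases}
\]
Fix $\lambda>0$ so small that $\varphi\,(1+\lambda\pi\mathbf 1_{\{|x|\le1\}})$ is nonnegative. It is then a probability density. Let $T$ have this density, with $G,T,Z$ independent.

For $\sigma>0$, the vector $U_\sigma=T+\sqrt\sigma Z$ has the same moments as $\mathcal N(0,(1+\sigma)I)$ up to order $m-1$. By the binomial formula, its moment of index $a$ with $|a|=m$ exceeds the Gaussian one by $(\sigma^{m/2}-\lambda)\Delta_a$.

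Take the input $Y=G+\delta T$ with $\delta>0$, and let $\Psi(s)=N(\sqrt s\,Y+Z)$. By homogeneity,
\[
N(G+\delta U_\sigma)=N(Y+\delta\sqrt\sigma Z)=\delta^2\sigma\,\Psi\big(1/(\delta^2\sigma)\big).
\]
This is concave in $\sigma$, because $r\mapsto r\Psi(1/r)$ is concave whenever $\Psi$ is. Let $K_\delta(\sigma)$ be the relative entropy of $G+\delta U_\sigma$ with respect to the Gaussian law with the same mean and covariance. Then
\[
N(G+\delta U_\sigma)=2\pi e\,\big(1+\delta^2(1+\sigma)\big)\,e^{-2K_\delta(\sigma)/n}.
\]
By Lemma~\ref{lem:expansion}, $\delta^{-2m}K_\delta(\sigma)\to\frac b2(\sigma^{m/2}-\lambda)^2$ as $\delta\to0$. Therefore
\[
\delta^{-2m}\Big[2\pi e\,\big(1+\delta^2(1+\sigma)\big)-N(G+\delta U_\sigma)\Big]\ \longrightarrow\ \frac{2\pi e\,b}{n}\,(\sigma^{m/2}-\lambda)^2.
\]
The left side is convex in $\sigma$, so the limit is convex too. But the second derivative of $(\sigma^{m/2}-\lambda)^2$ is
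\[
m(m-1)\sigma^{m-2}-\lambda m\Big(\frac m2-1\Big)\sigma^{m/2-2},
\]
which is negative for small $\sigma$ since $m\ge3$. This is a contradiction. \qed

\subsubsection{Proof of Theorem~\ref{thm:sharp}}\label{pf:sharp}

Concavity of $N$ implies that of the mutual information, so we only consider the latter. We may also take $n=1$, since we can append standard Gaussian coordinates to the noise and zero coordinates to the input.

For $L>1$, choose a $C^2$ function $V$ such that $e^{-V}$ is a probability density, $V'(0)=0$, $1\le V''\le\kappa$, and
\[
V''=1\ \text{ on }(-\infty,L],\qquad V''=\kappa\ \text{ on }[L+1,\infty).
\]
Note that $\E Z^2\le\E[ZV'(Z)]=1$.

We use a rare input, as in \citet{verdu}. Let $Y=1$ with probability $\varepsilon$ and $Y=0$ otherwise. With $k_t=k(\cdot-t)$ and $u=(1-\varepsilon)k+\varepsilon k_t$,
\[
I(Y;tY+Z)=\varepsilon K(t)-\KL(u\|k),\qquad K(t)=\KL(k_t\|k)=\E[V(Z+t)-V(Z)].
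\]
We have $0\le\KL(u\|k)\le\varepsilon^2\int(k_t-k)^2/k$. The last integral is finite, because $k$ has Gaussian decay and $k_t/k$ grows at most exponentially. Thus $I(Y;tY+Z)/\varepsilon\to K(t)$ as $\varepsilon\to0$. If the mutual information were concave in $t^\gamma$ for every $\varepsilon$, then $K$ would be as well, that is,
\begin{equation}\label{eq:Kcond}
tK''(t)\le(\gamma-1)K'(t)\qquad\text{for all }t>0.
\end{equation}

Now $K''(t)=\E V''(Z+t)$ and $K'(0)=\E V'(Z)=0$. At $t=L+\sqrt L$ this gives
\begin{align*}
K''(t)&\ge\kappa\,\P(Z\ge1-\sqrt L),\\
0<K'(t)&\le t+(\kappa-1)\int_0^t\P(Z+s>L)\,ds\le t+(\kappa-1)(\sqrt L+1).
\end{align*}
By Chebyshev's inequality, $\liminf_{L\to\infty}tK''(t)/K'(t)\ge\kappa>\gamma-1$. So \eqref{eq:Kcond} fails for large $L$. \qed

\subsubsection{Proof of Theorem~\ref{thm:semi}}\label{pf:semi}

Suppose first that $(Y_0,Y_1)$ is bounded, and let $W=Y_1-Y_0$. Note that $\beta>0$, since $e^{-V}$ is integrable. Inequality \eqref{eq:master} with $p=1$ gives
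\[
g''\le\beta\,\E_1[\tr C]=\beta\,\E\big|W-\E[W\mid X_t]\big|^2\le\beta\Var(W).
\]
Thus $g(t)-\frac\beta2t^2\Var(W)$ is concave, which is the claim. In general, condition on $\{|Y_0|+|Y_1|\le R\}$ and let $R\to\infty$. The entropies converge by Lemma~\ref{lem:trunc}, and the variance converges by dominated convergence. \qed

\subsubsection{Proofs of Corollaries~\ref{cor:mmse} and~\ref{cor:blob}}\label{pf:appl}

For Corollary~\ref{cor:mmse}, take $p=1$ in Section~\ref{pf:main}. Since $\mmse_Q(t)=\E_1[\tr(CQ)]$, inequalities \eqref{eq:sandwich} give $t\,\mmse_Q(t)\le g'(t)\le\kappa t\,\mmse_Q(t)$. By \eqref{eq:ode}, the function $t^{-\kappa}g'(t)$ is nonincreasing. Hence
\[
t_2^{1-\kappa}\,\mmse_Q(t_2)\le t_2^{-\kappa}g'(t_2)\le t_1^{-\kappa}g'(t_1)\le\kappa\,t_1^{1-\kappa}\,\mmse_Q(t_1).
\]

For Corollary~\ref{cor:blob}, the bounds in Step~1 of Appendix~\ref{app:decomp} show that $\mathcal E$ is $C^2$, and an integration by parts identifies \eqref{eq:blob} with $\dot y=-\nabla\mathcal E(y)$. Solutions therefore exist locally and are unique.

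Apply Theorem~\ref{thm:semi} to $(Y_0,Y_1)=(y_J,y'_J)$, with $J$ uniform on $\{1,\dots,m\}$. It shows that $\mathcal E(y)+\frac\beta2|y|^2$ is convex. Any two solutions thus satisfy $\frac d{dt}|y-y'|^2\le2\beta|y-y'|^2$, and so
\begin{equation}\label{eq:gronwall}
|y(t)-y'(t)|\le e^{\beta t}|y(0)-y'(0)|.
\end{equation}
The configuration $y'=0$ is stationary because $\int\nabla k=0$. Hence \eqref{eq:gronwall} excludes blow-up.

Finally, repeating every particle the same number of times maps solutions to solutions and does not change the empirical measure. We may therefore assume that the two systems have the same number of particles. By Birkhoff's theorem, they can be labelled so that $m^{-1}|y(0)-y'(0)|^2=W_2(\mu_0,\nu_0)^2$. Then \eqref{eq:gronwall} gives the result. \qed

\subsection{Proofs for Section~\ref{sec:renyi}}\label{pf:renyi}

\subsubsection{Proofs of Theorem~\ref{thm:renyi} and Corollary~\ref{cor:renyi}}

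Theorem~\ref{thm:renyi} is the case $p>1$ of the argument in Section~\ref{pf:main}. For Gaussian noise, it says that $\Psi(r)=N_p(r^{1/(2\alpha)}Y+Z)^\alpha$ is concave. With $\sigma=s^\alpha>0$, homogeneity gives
\[
N_p(Y+\sqrt s\,Z)^\alpha=\sigma\,\Psi(1/\sigma),
\]
which is concave in $\sigma$. Concavity extends to $\sigma=0$, because the density of $Y+\sqrt s\,Z$ converges in $L^p$ to that of $Y$. \qed

\subsubsection{Proof of Theorem~\ref{thm:below}}

Let $\varepsilon=2^{-n(1-p)/(2p)}$. Let $Y$ be standard Gaussian with probability $\varepsilon$, and zero otherwise. The density $u$ of $tY+Z$ is a mixture of $\mathcal N(0,I)$ and $\mathcal N(0,(1+t^2)I)$. For $a,b\ge0$ we have $\max(a^p,b^p)\le(a+b)^p\le a^p+b^p$. Hence $\int u^p/\int k^p$ lies between the maximum and the sum of the two numbers
\[
(1-\varepsilon)^p\qquad\text{and}\qquad\Big(\frac{1+t^2}2\Big)^{n(1-p)/2}.
\]
It follows that, as $n\to\infty$,
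\[
g_n(t):=\frac{h_p(tY+Z)-h_p(Z)}n\ \longrightarrow\ \frac12\max\Big(0,\log\frac{1+t^2}2\Big).
\]
Since $g_n(0)=0$, concavity in $t^\gamma$ would give $g_n(1)\ge2^{-\gamma}g_n(2)$. This fails for large $n$, as $g_n(1)\to0$ and $g_n(2)\to\frac12\log\frac52$. The last assertion holds because the logarithm of a positive concave function is concave. \qed

\section{Conclusion}

Costa's concavity in the signal-to-noise ratio is specific to Gaussian noise. For strongly log-concave noise with condition number $\kappa$, it is replaced by concavity in $t^{1+\kappa}$, with no dependence on the input or on the dimension, and this exponent is optimal. The same computation gives semiconcavity for smooth noise, and it covers the R\'enyi orders $p\ge1$, which is the whole range in which a dimension-free statement can hold.

Three points are not settled here. Theorem~\ref{thm:sharp} concerns the worst noise with a given $\kappa$, so a particular noise may admit a smaller exponent. It also concerns concavity, and the integrated inequality \eqref{eq:epi} might be improvable for small $t$. Finally, we do not know the best exponents for $p>1$.

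\appendix

\section{Proof of Proposition~\ref{prop:decomp}}\label{app:decomp}

\paragraph{Step 1: regularity.}
Call a continuous function of $(x,t)$ \emph{moderate} if it is bounded by a polynomial in $|x|$, locally uniformly in $t$. By Assumption~\ref{as:smooth}, $\nabla V$ grows at most linearly and $V$ at most quadratically. Since $(Y_0,W)$ is bounded, we have, locally uniformly in $t$,
\[
e^{-c(1+|x|^2)}\le u(x)\le c\,e^{-c_0|x|}.
\]
For any bounded function $F$ of $(Y_0,W)$, each derivative of order at most two of $u\langle F\rangle=\E[F\,k(x-Y_0-tW)]$ is $u$ times a moderate function. Hence $\ell$, $v$ and $C$ are $C^2$, and they and their derivatives up to order two are moderate.

Every integrand below is $u^p$ times a moderate function. This justifies differentiating under the integral and integrating by parts without boundary terms. In particular, if a vector field $\xi$ and its first derivatives are moderate, then
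\begin{equation}\label{eq:ibp}
\E_p[\dv\xi+p\,\xi\cdot\nabla\ell]=0.
\end{equation}

\paragraph{Step 2: pointwise identities.}
Differentiating the posterior weights gives $\nabla\ell=-\langle S\rangle$ and $\partial_j\langle F\rangle=-\Cov_x(F,S_j)$ for $F$ as above. Taking into account that $S$ itself depends on $x$, we obtain
\begin{equation}\label{eq:local}
\partial_jv_i=D_{ij},\qquad\nabla^2\ell=\Gamma-H.
\end{equation}
Write $\tau=\tr D=\dv v$ and $\omega=v\cdot\nabla\ell$. On $k(x-Y_0-tW)$, the derivative $\partial_t$ acts as $-W\cdot\nabla$. Therefore
\begin{equation}\label{eq:moments}
\partial_tu=-\dv(uv)=-u(\tau+\omega),\qquad\partial_t^2u=\sum_{i,j}\partial_i\partial_j\big(u\,(v_iv_j+C_{ij})\big).
\end{equation}

\paragraph{Step 3: differentiation.}
Let $M=\int u^p$. If $p>1$, set $\mathcal F=M/(p-1)$ and $\Lambda=u^{p-1}/(p-1)$. If $p=1$, set $\mathcal F=\int u\log u$ and $\Lambda=\log u$. In both cases,
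\begin{equation}\label{eq:gF}
g'=-\frac{\mathcal F'}M,\qquad g''=-\frac{\mathcal F''}M+(p-1)\Big(\frac{\mathcal F'}M\Big)^2,
\end{equation}
and
\[
\nabla\Lambda=u^{p-1}\nabla\ell,\qquad\nabla^2\Lambda=u^{p-1}\big(\nabla^2\ell+(p-1)\nabla\ell\,\nabla\ell^\top\big).
\]
We have $\mathcal F'=p\int\Lambda\,\partial_tu$, where for $p=1$ we use $\int\partial_tu=0$. By \eqref{eq:moments}, and then by \eqref{eq:ibp} with $\xi=v$,
\[
\mathcal F'=pM\,\E_p[\omega]=-M\,\E_p[\tau].
\]
This proves \eqref{eq:first}. Next, $\mathcal F''=p\int u^{p-2}(\partial_tu)^2+p\int\Lambda\,\partial_t^2u$. Using \eqref{eq:moments} and integrating by parts twice,
\begin{equation}\label{eq:Fsecond}
\frac{\mathcal F''}M=p\,\E_p\big[\tau^2+2\tau\omega+p\omega^2+v\cdot(\nabla^2\ell)v\big]+p\,\E_p\big[\tr(C\nabla^2\ell)+(p-1)\nabla\ell\cdot C\nabla\ell\big].
\end{equation}

\paragraph{Step 4: the terms involving the mean velocity.}
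By \eqref{eq:local},
\[
v\cdot\nabla\omega=(Dv)\cdot\nabla\ell+v\cdot(\nabla^2\ell)v,\qquad\dv(Dv-\tau v)=\tr(D^2)-\tau^2.
\]
Apply \eqref{eq:ibp} first with $\xi=\omega v$ and then with $\xi=Dv-\tau v$:
\begin{align*}
\E_p\big[p\omega^2+\tau\omega+v\cdot(\nabla^2\ell)v\big]&=-\E_p\big[(Dv)\cdot\nabla\ell\big],\\
p\,\E_p\big[\tau\omega-(Dv)\cdot\nabla\ell\big]&=\E_p\big[\tr(D^2)-\tau^2\big].
\end{align*}
The first term on the right of \eqref{eq:Fsecond} is thus equal to
\[
p\,\E_p\big[\tau^2+\tau\omega-(Dv)\cdot\nabla\ell\big]=\E_p\big[\tr(D^2)+(p-1)\tau^2\big].
\]
In the second term, replace $\nabla^2\ell$ by $\Gamma-H$. Substituting in \eqref{eq:gF} gives \eqref{eq:second}. \qed

\section{Useful lemmas}

\begin{lemma}\label{lem:matrix}
Let $C,D,\Gamma$ be real $n\times n$ matrices such that $\left(\begin{smallmatrix}C&D\\ D^\top&\Gamma\end{smallmatrix}\right)$ is symmetric and positive semidefinite. For every $p\ge1$,
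\[
\tr(D^2)+p\tr(C\Gamma)\ \ge\ \frac{1+p}n(\tr D)^2.
\]
\end{lemma}

\begin{proof}
Replacing $C$ by $C+\varepsilon I$ and letting $\varepsilon\to0$, we may assume that $C$ is invertible. The Schur complement gives $\Gamma\succeq D^\top C^{-1}D$. Let $A=C^{-1/2}DC^{1/2}$, and let $\|\cdot\|$ be the Frobenius norm. Then
\[
\tr(C\Gamma)\ge\tr(CD^\top C^{-1}D)=\|A\|^2,\qquad\tr(D^2)=\tr(A^2),\qquad\tr D=\tr A.
\]
Let $A_+$ and $A_-$ be the symmetric and antisymmetric parts of $A$. We have $\tr(A^2)=\|A_+\|^2-\|A_-\|^2$ and $\|A\|^2=\|A_+\|^2+\|A_-\|^2$. Hence
\[
\tr(A^2)+p\|A\|^2=(1+p)\|A_+\|^2+(p-1)\|A_-\|^2\ge\frac{1+p}n(\tr A)^2,
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:trunc}
Suppose that Assumption~\ref{as:smooth} holds, and let $p\ge1$. Let $Y$ be an input, square integrable if $p=1$. Let $(E_R)$ be events with $\P(E_R)\to1$, and let $Y^R$ be an input whose law is that of $Y$ given $E_R$. Then $h_p(Y^R+Z)\to h_p(Y+Z)$.
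\end{lemma}

\begin{proof}
The law of $Y^R$ converges to that of $Y$ in total variation. For $p>1$, the output densities therefore converge in $L^p$ by Young's inequality, since $k\in L^p$.

For $p=1$, write $I_R=I(Y^R;Y^R+Z)$ and $I_\infty=I(Y;Y+Z)$. Lower semicontinuity of relative entropy gives $\liminf I_R\ge I_\infty$. Mutual information is nonnegative and concave in the law of the input, so $I_\infty\ge\P(E_R)I_R$. Hence $\limsup I_R\le I_\infty$.
\end{proof}

The last lemma is a moment-matching expansion of the kind used by \citet{wv}. We prove it under the tail condition that we need.

\begin{lemma}\label{lem:expansion}
Let $U$ satisfy $\E e^{c|U|}<\infty$ for some $c>0$, let $U'\sim\mathcal N(0,\rho I)$, and let $G$ be standard Gaussian and independent of both. Put $d_a=\E U^a-\E(U')^a$, and suppose that $d_a=0$ for $|a|<m$, where $m\ge3$. Let $f$ and $f_0$ be the densities of $G+\delta U$ and $G+\delta U'$. Then
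\[
\lim_{\delta\downarrow0}\ \delta^{-2m}\,\KL(f\|f_0)=\frac12\sum_{|a|=m}\frac{d_a^2}{a!}.
\]
\end{lemma}

\begin{proof}
Write $\KL(f\|f_0)=\int f_0\,\theta(r)$, where $r=f/f_0-1$ and $\theta(r)=(1+r)\log(1+r)-r\ge0$. Let $B=\{|x|\le\delta^{-1/2}\}$, and let $\varphi$ be the density of $G$.

We have $f(x)/\varphi(x)=\E\exp(\delta x\cdot U-\delta^2|U|^2/2)$. The Taylor series of the exponential in $\delta$ is $\sum_a\delta^{|a|}U^a\mathrm{He}_a(x)/a!$, where the $\mathrm{He}_a$ are the Hermite polynomials. For $\delta\le1$, its derivative of order $m+1$ is at most a constant times
\[
(1+|x|)^{m+1}(1+|U|)^{2m+2}e^{\delta|x||U|}.
\]
On $B$ we have $\delta|x|\le\sqrt\delta$, so the expectation of this bound is $O((1+|x|)^{m+1})$ for small $\delta$. The same holds for $U'$. Subtracting the two expansions, we get, uniformly on $B$,
\[
\frac{f-f_0}\varphi=\delta^mP+O\big(\delta^{m+1}(1+|x|)^{m+1}\big),\qquad P=\sum_{|a|=m}\frac{d_a}{a!}\,\mathrm{He}_a.
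\]
The explicit form of $f_0$ shows that $f_0/\varphi\to1$ uniformly on $B$. Hence $r\to0$ uniformly on $B$. Since $\theta(r)\sim r^2/2$, dominated convergence gives
\[
\delta^{-2m}\int_Bf_0\,\theta(r)\ \longrightarrow\ \frac12\int P^2\varphi=\frac12\sum_{|a|=m}\frac{d_a^2}{a!}.
\]

Outside $B$, we use $f\le1$ and $0\le-\log f_0\le c'(1+|x|^2)$, which give
\[
0\le f_0\,\theta(r)\le c'(1+|x|^2)f+f_0.
\]
Each moment of $f$ and $f_0$ is bounded uniformly in $\delta\le1$. By Markov's inequality, the integral outside $B$ is therefore smaller than any power of $\delta$.
\end{proof}

\end{document}
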